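\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}
\title[KdV equation with Miura initial profiles]{A short proof of the determinant formula for the KdV equation with step-like singular Miura initial profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
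Grudsky, Remling and Rybkin showed that the KdV flow turns real data $q=r'+r^2$, $r\in L^2_{\loc}$, $r|_{\R_+}=0$, into a meromorphic function without real poles, given by a Fredholm determinant. We derive this from one integration by parts and one shift of contour, using no theorems on Hankel or Toeplitz operators. Two clauses of the original statement are false as printed: the class of approximating sequences, and a sign in the pole-free domains. We prove the theorem with these clauses corrected and give counterexamples to the printed ones.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Complete integrability gives access to solutions of the Korteweg--de Vries (KdV) equation whose initial data are both rough and non-decaying. This note gives an elementary proof of one such result, due to Grudsky, Remling and Rybkin \cite{GRR}. It concerns the problem
\begin{equation}\label{KdV}
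\partial_tu-6u\partial_xu+\partial_x^3u=0,\qquad u(x,0)=q(x),
\end{equation}
for $x\in\R$, $t>0$, under the following assumption.

\begin{hypothesis}\label{hyp}
The distribution $q\in H^{-1}_{\loc}(\R)$ is real, and
\begin{enumerate}
\item $\LL_q=-\partial_x^2+q\ge0$ as a quadratic form on $C_0^\infty(\R)$;
\item $q=0$ on $\R_+=(0,\infty)$.
\end{enumerate}
\end{hypothesis}

By \cite{KPST}, condition (1) holds exactly when $q$ is a Miura potential, that is, $q=r'+r^2$ with a real $r\in L^2_{\loc}(\R)$. The main theorem of \cite{GRR} (Theorem 5.2 of the arXiv version) solves \eqref{KdV} by the inverse scattering transform (IST):
\begin{equation}\label{det}
q(x,t)=-2\partial_x^2\log\det\bigl(1+\HH(x,t)\bigr).
\end{equation}
Here $\HH(x,t)$ is a Hankel operator built from the reflection coefficient $R$ of $q$. The theorem says that \eqref{det} is the limit of classical solutions with $C_0^\infty$ data, and that it is meromorphic in $x$, with no poles on $\R$ or in certain parabolic domains.

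Our proof rests on two observations. The first is that the suitably normalized Weyl solution $\psi$ of a smooth approximant satisfies
\[
|R(k)|^2+\im k\int_{-\infty}^0|\psi|^2\le1.
\]
This bounds the reflection coefficients and, by Fatou's lemma, identifies their limit. It replaces the Weyl disk argument of \cite{GRR}.

The second is that $\HH f$ is the restriction to $\R_+$ of an \emph{entire} function whose norm in $L^2(\R)$ is at most $\|f\|$. The restriction must lose some of the norm, so $\|\HH\|<1$. In \cite{GRR} this inequality takes two cases and uses theorems of Sarason, Hartman and Widom, together with Grudsky's Blaschke factorization of $e^{ip}$ for odd polynomials $p$. The formula for our entire function also displays $\HH$ as an integral of rank one operators. Thus the BMO projections and the theorems of Adamyan--Arov--Krein and Jackson are not needed either.

Apart from textbook analysis, the proof quotes three results, all of which \cite{GRR} uses as well: the Miura representation above, the limit point property needed to define $R$, and formula \eqref{det} for $C_0^\infty$ data.

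The statement in \cite{GRR} needs two corrections.
\begin{enumerate}
\item[(a)] It asserts convergence for \emph{all} $C_0^\infty$ sequences $q_n\to q$ in $H^{-1}_{\loc}$. This fails even for $q=0$. The proof given there applies to sequences that satisfy Hypothesis \ref{hyp}, and so does Theorem \ref{main} below. Proposition \ref{wide} goes further: it suffices that the spectra be uniformly bounded below and the supports uniformly bounded above. Neither bound can be dropped.
\item[(b)] The logarithm in the parabolic domains is printed with the sign opposite to the one that the final estimate of \cite{GRR} gives, and the printed domains can contain poles. Our domains contain the ones with the correct sign.
\end{enumerate}

We turn to earlier work. For decaying data, \eqref{det} is Dyson's formula \cite{Dyson,Poppe}. The plan of approximating the data, raising the contour and passing to the limit is taken from \cite{Ryb11,GR14,GRR}. For the singular data considered here we know of no proof other than that of \cite{GRR} and its precursor \cite{GR11}. The papers \cite{GR15,Ryb18,GR20} treat regular data that decay at $+\infty$, again by means of Hankel operator theory. Recent work covers summable data on $\R_+$ \cite{Ryb26} and smooth non-decaying data \cite{KKZ}.

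Our tools are not new in themselves. The inequality above is a form of Green's identity from Weyl's theory. Trace class bounds from a contour representation appear in \cite[Proposition 2.1]{BC}; compare \cite{Ryb11}. The analyticity argument for $\|\HH\|<1$ is borrowed from the theory of the Airy operator (see, e.g., \cite{BC,Tar}), which is the case $R\equiv1$. The point of this note is that it works for every $R$ in the unit ball of $H^\infty(\C^+)$, so that these tools suffice for the whole theorem.

Section \ref{s:R} deals with the reflection coefficient and Section \ref{s:H} with the Hankel operator. The theorem is stated and proved in Section \ref{s:main}. Section \ref{s:ex} contains the counterexamples and plays no part in the proof.

\section{The Weyl solution and the reflection coefficient}\label{s:R}

Write $q=Q'$, where $Q\in L^2_{\loc}(\R)$ vanishes on $\R_+$, and put $Dy=y'-Qy$. As in \cite{SS}, the equation $\LL_qy=k^2y$ means
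\begin{equation}\label{sys}
\begin{pmatrix}y\\Dy\end{pmatrix}'=
\begin{pmatrix}Q&1\\-k^2-Q^2&-Q\end{pmatrix}
\begin{pmatrix}y\\Dy\end{pmatrix}.
\end{equation}
A semibounded $\LL_q$ is in the limit point case \cite{HM,EGNT}: for nonreal $k^2$ there is, up to a factor, exactly one solution $\psi\in L^2(\R_-)$. The Titchmarsh--Weyl function and the reflection coefficient are
\[
m(k^2)=-\frac{D\psi(0)}{\psi(0)},\qquad R(k)=\frac{ik-m(k^2)}{ik+m(k^2)}\qquad(k\in\C^+,\ \re k\ne0).
\]
Comparing Cauchy data at $0$ gives the form of this definition that we shall use:
\begin{equation}\label{char}
\text{if a solution in $L^2(\R_-)$ equals $e^{-ikx}+\rho e^{ikx}$ on $\R_+$, then $\rho=R(k)$.}
\end{equation}

Suppose first that $q\in C_0^\infty(\R)$. The solution that equals $e^{-ikx}$ near $-\infty$ is entire in $k$. For $k\in\C^+$ it is not a multiple of $e^{ikx}$ on $\R_+$, since $\LL_q\geq0$ cannot have the eigenvalue $k^2$. So it can be normalized to a solution $\psi$ with
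\[
\psi(x)=e^{-ikx}+R(k)e^{ikx},\qquad x\ge0.
\]
Here $R$ is analytic in $\C^+$, and its boundary values are the classical right reflection coefficient. We write $\|\psi\|$ for the norm in $L^2(\R_-)$.

\begin{lemma}\label{energy}
If $q\in C_0^\infty(\R)$ satisfies Hypothesis \ref{hyp}, then
\[
|R(k)|^2+\im k\,\|\psi\|^2\le1,\qquad k\in\C^+.
\]
\end{lemma}

\begin{proof}
Let $E=\int_{-\infty}^0(|\psi'|^2+q|\psi|^2)$. Apply $\LL_q\ge0$ to the $H^1$ function equal to $\psi$ on $\R_-$ and to $\psi(0)e^{-\varepsilon x}$ on $\R_+$. Letting $\varepsilon\downarrow0$ gives $E\ge0$. Integration by parts gives
\[
E=k^2\|\psi\|^2+\psi'(0)\overline{\psi(0)}=k^2\|\psi\|^2-ik(1-R)(1+\overline R).
\]
Multiply by $i/k$ and take real parts:
\begin{equation}\label{green}
1-|R|^2-\im k\,\|\psi\|^2=\frac{\im k}{|k|^2}\,E.
\end{equation}
The right-hand side is nonnegative.
\end{proof}

Now let $q$ be any potential satisfying Hypothesis \ref{hyp}. Call a sequence $q_n\in C_0^\infty(\R)$ \emph{admissible} if every $q_n$ satisfies Hypothesis \ref{hyp} and $q_n\to q$ in $H^{-1}_{\loc}(\R)$.

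\begin{lemma}\label{conv}
Admissible sequences exist. The function $R$ extends analytically to $\C^+$ with $|R|\le1$, and $R_n\to R$ pointwise in $\C^+$ for every admissible sequence.
\end{lemma}

\begin{proof}
Write $q=r'+r^2$. Then $y=\exp\int_0^xr$ is a positive solution of $y''=qy$, so $y=1+\beta x$ on $\R_+$ with $\beta\ge0$. If $\beta>0$, replace $y$ by the positive solution $y\int_x^\infty y^{-2}$, which is constant on $\R_+$, and replace $r$ by its logarithmic derivative. Thus we may assume $r=0$ on $\R_+$. Take real $r_n\in C_0^\infty(\R_-)$ tending to $r$ in $L^2_{\loc}$. Then $q_n=r_n'+r_n^2$ is admissible.

Let $q_n$ be any admissible sequence. The primitives vanishing on $\R_+$ satisfy $Q_n\to Q$ in $L^2_{\loc}$, so the coefficients of \eqref{sys} converge in $L^1_{\loc}$. Fix $k\in\C^+$ with $\re k\neq0$. By Lemma \ref{energy} the sequence $R_n(k)$ is bounded; let $\rho$ be the limit of a subsequence. Along it the Cauchy data of $\psi_n$ at $0$ converge. By Gronwall's inequality, $\psi_n$ tends locally uniformly to the solution $\psi$ of \eqref{sys} that equals $e^{-ikx}+\rho e^{ikx}$ on $\R_+$. Lemma \ref{energy} and Fatou's lemma give $\psi\in L^2(\R_-)$, so $\rho=R(k)$ by \eqref{char}. Hence $R_n(k)\to R(k)$. Since $|R_n|\le1$, Vitali's theorem gives the rest.
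\end{proof}

\section{The IST Hankel operator}\label{s:H}

In this section $R$ is any analytic function in $\C^+$ with $|R|\le1$. Put
\[
\xi_{z,t}(k)=\exp\{i(8k^3t+2kz)\}.
\]
For real $x$, the IST Hankel operator of \cite{GRR} is
\[
\HH(x,t)=\mathbb{J}\,\mathbb{P}_-\,\xi_{x,t}R\qquad\text{on }H^2(\C^+),
\]
where $\mathbb{P}_-$ is the Riesz projection onto $H^2(\C^-)$ and $(\mathbb{J}g)(k)=g(-k)$. We identify $L^2(\R_+)$ with $H^2(\C^+)$ through $\hat f(k)=\int_0^\infty f(s)e^{iks}\,ds$. The definition then reads
\begin{equation}\label{A}
\HH(x,t)f=(\A f)|_{\R_+},\qquad
(\A f)(s)=\frac1{2\pi}\int_\R\xi_{x,t}(k)R(k)\hat f(k)e^{iks}\,dk.
\end{equation}
By Plancherel's theorem, $\|\A f\|_{L^2(\R)}\le\|f\|$. Above the real axis, $\xi_{z,t}$ has Gaussian decay when $t>0$:
\begin{equation}\label{gauss}
|\xi_{z,t}(\lambda+ih)|=\exp\{8h^3t-2h\re z-24ht\lambda^2-2\lambda\im z\}.
\end{equation}
Let $\Pi_k$ be the rank one operator $(\Pi_kf)(s)=\hat f(k)e^{iks}$ on $L^2(\R_+)$. Its trace norm is $\|\Pi_k\|_1=1/(2\im k)$.

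\begin{theorem}\label{hankel}
Let $t>0$.
\begin{enumerate}
\item $\HH(x,t)$ extends to an entire function of $x$ with values in the trace class, jointly continuous in both variables. For every $h>0$,
\begin{equation}\label{rank}
\HH(z,t)=\frac1{2\pi}\int_{\R+ih}\xi_{z,t}(k)R(k)\,\Pi_k\,dk,
\end{equation}
\begin{equation}\label{bound}
\|\HH(z,t)\|_1\le\frac1{\sqrt{384\pi h^3t}}\exp\Bigl\{8h^3t-2h\re z+\frac{\im^2z}{24ht}\Bigr\}.
\end{equation}
\item $\|\HH(x,t)\|<1$ for every real $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x,s\in\R$ and $f\in C_0^\infty(\R_+)$. In the strip $0<\im k\le h$ the integrand in \eqref{A} is analytic and $O((1+|k|)^{-2})$. Cauchy's theorem and dominated convergence give
\begin{equation}\label{shift}
(\A f)(s)=\frac1{2\pi}\int_{\R+ih}\xi_{x,t}(k)R(k)\hat f(k)e^{iks}\,dk.
\end{equation}
On this line $|\hat f(k)|\le\|f\|/\sqrt{2h}$. By \eqref{gauss} and density, \eqref{shift} therefore holds for every $f\in L^2(\R_+)$ and almost every $s\in\R$, and its right-hand side is entire in $s$.

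(1) Restricting \eqref{shift} to $s>0$ gives \eqref{rank} for real $z$. By \eqref{gauss}, the integral \eqref{rank} converges absolutely in trace norm, locally uniformly for $(z,t)\in\C\times\R_+$. So it is jointly continuous and entire in $z$, and by the identity theorem it does not depend on $h$. Its trace norm is at most $(4\pi h)^{-1}\int_\R|\xi_{z,t}(\lambda+ih)|\,d\lambda$, which is the right-hand side of \eqref{bound}.

(2) We have $\|\HH f\|\le\|\A f\|\le\|f\|$. If $\|\HH f\|=\|f\|$, then $\A f$ vanishes on $\R_-$. Being entire, it vanishes identically, so $f=0$. A compact operator attains its norm, and hence $\|\HH\|<1$.
\end{proof}

\section{Main results}\label{s:main}

We use Dyson's formula in the following form (\cite{Dyson,Poppe}; see \cite[Section 2]{Ryb18} for this notation). \emph{If $q\in C_0^\infty(\R)$ is real and $\LL_q\ge0$, then the classical solution of \eqref{KdV} is given by \eqref{det}.}

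\begin{definition}[Natural solution]\label{nat}
A function $q(x,t)$ is a global natural solution of \eqref{KdV} if, for every admissible sequence $q_n$ and every $t>0$, the classical solutions $q_n(x,t)$ converge to $q(x,t)$ uniformly on compact subsets of $\R$.
\end{definition}

This is the definition of \cite{GRR} with correction (a). Since admissible sequences exist, there is at most one natural solution.

\begin{theorem}[Main Theorem]\label{main}
Under Hypothesis \ref{hyp}, formula \eqref{det} defines a global natural solution of \eqref{KdV}, which satisfies the KdV equation classically on $\R\times\R_+$. For each $t>0$ it extends to a meromorphic function $q(z,t)$ on $\C$. This function has no poles on $\R$, and none in the domains
\begin{equation}\label{dom}
D(\delta,t)=\Bigl\{z:\frac{\im^2z}{12}<\delta\re z-\delta^2+\frac{\sqrt{\delta t}}4\log\frac{(48\pi)^2\delta^3}{t}\Bigr\},\qquad\delta>0.
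\end{equation}
\end{theorem}

\begin{proof}
Recall that $\det(1+T)$ is analytic and locally Lipschitz on the trace class, and is nonzero when $\|T\|<1$ \cite[Chapter 3]{Simon}. By Lemma \ref{conv}, Theorem \ref{hankel} applies to $R$. Hence
\[
\tau(z,t)=\det(1+\HH(z,t))
\]
is jointly continuous, entire in $z$, and nonzero for real $z$. So $q(z,t)=-2\partial_z(\partial_z\tau/\tau)$ is meromorphic, and its poles are the zeros of $\tau$. For $h=\frac12\sqrt{\delta/t}$, the right-hand side of \eqref{bound} is less than $1$ exactly when $z\in D(\delta,t)$. Thus there are no poles on $\R$ or in $D(\delta,t)$.

Let $q_n$ be admissible. By \eqref{rank}, \eqref{gauss}, Lemma \ref{conv} and dominated convergence,
\begin{equation}\label{diff}
\|\HH_n(z,t)-\HH(z,t)\|_1\le\frac1{4\pi h}\int_{\R+ih}|\xi_{z,t}|\,|R_n-R|\,|dk|\longrightarrow0
\end{equation}
locally uniformly on $\C\times\R_+$. Hence $\tau_n\to\tau$ locally uniformly, and by Cauchy's estimates so do all $z$-derivatives. By Dyson's formula $q_n(x,t)=-2\partial_x(\partial_x\tau_n/\tau_n)$. Since $\tau\ne0$ on $\R\times\R_+$, it follows that $q_n(x,t)\to q(x,t)$ locally uniformly there, with all $x$-derivatives. So $q(x,t)$ is a natural solution. Finally, for $t_1,t_2>0$ we may let $n\to\infty$ in
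\[
q_n(x,t_2)-q_n(x,t_1)=\int_{t_1}^{t_2}\bigl(6q_n\partial_xq_n-\partial_x^3q_n\bigr)\,dt,
\]
which shows that $q(x,t)$ satisfies the KdV equation.
\end{proof}

This completes the proof of the theorem. The same argument covers more sequences than the proof in \cite{GRR} does.

\begin{proposition}\label{wide}
The convergence in Theorem \ref{main} holds for every real $C_0^\infty$ sequence $q_n\to q$ in $H^{-1}_{\loc}$ such that, for some $c>0$ and all $n$,
\[
\LL_{q_n}\ge-c^2\qquad\text{and}\qquad\operatorname{supp}q_n\subset(-\infty,c].
\]
\end{proposition}

\begin{proof}
Translating $q$ by $c$ to the left multiplies $R$ by $e^{2ikc}$ and replaces $\HH(x,t)$ by $\HH(x+c,t)$. So we may assume $\operatorname{supp}q_n\subset(-\infty,0]$. Let $\im k=h=4c$. Taking $\varepsilon=c$ in the proof of Lemma \ref{energy} gives $E\ge-c^2\|\psi_n\|^2-c|1+R_n|^2$, and \eqref{green} then yields
\[
|R_n(k)|^2+h\|\psi_n\|^2\le3.
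\]
As in Lemma \ref{conv}, it follows that $R_n\to R$ boundedly almost everywhere on $\R+ih$.

If $q_n$ has eigenvalues $-\kappa_j^2$ with norming constants $c_j$, the operator in Dyson's formula contains the additional terms $c_j\xi_{x,t}(i\kappa_j)\Pi_{i\kappa_j}$ \cite[Section 2]{Ryb18}. Since $q_n$ has compact support, $R_n$ is meromorphic and tends to $0$ at infinity in the strip $0\le\im k\le h$. Its poles there are the points $i\kappa_j$, with residues $ic_j$. By the residue theorem, the operator in Dyson's formula is therefore \eqref{rank} with $R_n$ in place of $R$. Now use \eqref{diff} as before.
\end{proof}

\begin{remark}
The domains printed in \cite{GRR} are
\[
D_0(\delta,t)=\Bigl\{z:\frac{\im^2z}{12}<\delta\re z-\delta^2+\frac{\sqrt{\delta t}}4\log\frac t{\delta^3}\Bigr\}.
\]
The estimate proved there justifies $\log(\delta^3/t)$ in place of $\log(t/\delta^3)$, and that domain lies in $D(\delta,t)$ for every $\delta$. Much of the printed claim also follows from \eqref{dom}. If $48\pi\delta^3\ge t$, then $D_0(\delta,t)\subset D(\delta,t)$. If $\delta^3\le t$, the logarithmic term in $D_0$ is at most $\frac3{2e}t^{2/3}$, so the part of $D_0(\delta,t)$ with $\re z\ge0$ lies in $D(t^{1/3},t)$. For small $\delta$ and $\re z<0$ the printed claim can fail, by Proposition \ref{sign}.
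\end{remark}

\section{Counterexamples to the uncorrected statement}\label{s:ex}

For $q=0$ the sequence $q_n=0$ shows that a natural solution, in any version of the definition, must vanish. The first proposition thus shows that neither condition in Proposition \ref{wide} can be omitted.

\begin{proposition}
There are real $C_0^\infty$ sequences $q_n\to0$ in $H^{-1}_{\loc}$ with either of the following properties:
\begin{enumerate}
\item $\operatorname{supp}q_n\subset\R_-$ and $q_n(0,1)\to-\infty$;
\item $\LL_{q_n}\ge0$ and $q_n(1,1)\ge1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a real $p\in C_0^\infty(\R_-)$ such that $\LL_p$ has the eigenvalue $-1$. By the classical soliton asymptotics \cite{GT}, the solution with data $p$ satisfies $p(4T,T)\to-2\operatorname{sech}^2\gamma$ as $T\to\infty$, for some $\gamma\in\R$. The supports of $q_n(x)=n^2p(nx+4n^3)$ recede to $-\infty$. By scaling, $q_n(0,1)=n^2p(4n^3,n^3)\to-\infty$.

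(2) Choose real $r_n\in C_0^\infty(\R_-)$ with $r_n\to0$ in $L^2$, $r_n(-1)=0$ and $r_n'(-1)=1$. Then $p_n=r_n'+r_n^2$ is admissible for $q=0$, so $p_n(\cdot,1)\to0$ locally uniformly by Theorem \ref{main}. The function $u_n(x,t)=p_n(-x,1-t)$ also solves KdV. It satisfies $u_n(\cdot,0)\to0$ locally uniformly and $u_n(1,1)=1$.

By Miura's transformation, $u_n(\cdot,0)=v_n'+v_n^2$ with $v_n(x)=-r_n(-x,1)$, where $r_n(x,t)$ solves the defocusing modified KdV equation. We use two facts from \cite{Kato}: that flow preserves $H^4(\R)$, and the KdV flow is continuous on $H^3(\R)$. Approximating $v_n$ closely enough in $H^4$ by a real $C_0^\infty$ function therefore gives the required Miura potential $q_n$.
\end{proof}

\begin{proposition}\label{sign}
There are $q$ satisfying Hypothesis \ref{hyp} and $\delta>0$ such that $q(z,1/3)$ has a pole in $D_0(\delta,1/3)$.
\end{proposition}

\begin{proof}
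Suppose not. Then for every such $q$, the function $\tau(\cdot,1/3)$ has no zeros in $\Omega=\bigcup_\delta D_0(\delta,1/3)$. Taking $\delta=X^{-2}$, we see that for each $C$ the set $\Omega$ contains the disk $|z+X|\le CX^{-1/2}$ once $X$ is large.

Let $\alpha\in\R$ and $q=r'+r^2$, where $r=n\alpha$ on $(-1/n,0)$ and $r=0$ elsewhere. In the variables $(y,y'-ry)$ the transfer matrix across $(-1/n,0)$ is
\[
\exp\begin{pmatrix}\alpha&1/n\\-k^2/n&-\alpha\end{pmatrix}\longrightarrow\begin{pmatrix}e^\alpha&0\\0&e^{-\alpha}\end{pmatrix}\qquad(n\to\infty).
\]
Hence $m(k^2)\to ike^{-2\alpha}$ and $R(k)\to\tanh\alpha$. Let $\K_z$ be the operator \eqref{rank} with $R\equiv1$ and $t=1/3$. After a dilation its kernel is $\Ai(z+s+s')$. By \eqref{diff} and Hurwitz's theorem, $\det(1+\rho\K_z)\ne0$ on $\Omega$ for all $\rho\in(-1,1)$. So, for these $\rho$,
\[
w_\rho(z)=\partial_z\log\frac{\det(1-\rho\K_z)}{\det(1+\rho\K_z)}
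\]
is holomorphic in $\Omega$.

For $0\le\rho\le1$ it is known that $w_\rho$ is the solution of the Painlev\'e II equation $w''=zw+2w^3$ with $w\sim\rho\Ai$ at $+\infty$ \cite{AS,FS,BC}. Moreover $w_1(-X)\sim\sqrt{X/2}$ as $X\to\infty$ \cite{HMcL}. The function $W(\zeta)=X^{-1/2}w_\rho(-X+X^{-1/2}\zeta)$ satisfies
\[
W''=(X^{-3/2}\zeta-1)W+2W^3.
\]
The numbers $W(0)$ and $W'(0)$ are real, and by Theorem \ref{hankel} they are continuous in $\rho\in[0,1]$. The sum of their squares is $0$ for $\rho=0$, and exceeds $1/4$ for $\rho=1$ and large $X$. Choose $\rho=\rho(X)\in(0,1)$ so that this sum is $1/8$.

Along a sequence $X\to\infty$ these Cauchy data converge to those of a solution $V$ of $V''=-V+2V^3$ with
\[
V'^2+V^2-V^4=\tfrac18-V(0)^4\in(0,\tfrac14).
\]
Such a $V$ is a nonconstant elliptic function, so it has a pole, whose residue is $\pm1$. Join $0$ to a small circle around this pole by a path that avoids the poles of $V$. By continuous dependence for ordinary differential equations, $W\to V$ uniformly on the path and on the circle. But for large $X$ the function $W$ is holomorphic in a disk containing both, so its integral over the circle is $0$. The integral of $V$ is $\pm2\pi i$, a contradiction.
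\end{proof}

\end{document}
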